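\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\X}{\mathfrak X}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Neighborhoods of elliptic curves]{Neighborhoods of elliptic curves with torsion normal bundle: a short proof of the formal classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loray, Thom and Touzet classifying formal two dimensional neighborhoods of an elliptic curve with torsion normal bundle and finite Ueda type. A Poincar\'e--Dulac argument encodes the neighborhood in a single vector field whose coefficients depend on one variable. The invariants are then the residue of one $1$-form and the principal part of another. Foliations are not used; their pencil is recovered afterwards from the normal form.
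\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $C=\C/(\Z+\tau\Z)$, with $\im\tau>0$. A {\bf neighborhood} $(U,C)$ is the germ along $C$ of a smooth complex surface containing it. If $I$ is the ideal sheaf of $C$, the associated formal neighborhood is the curve $C$ endowed with the sheaf $\varprojlim\OO_U/I^n$. Two neighborhoods are {\bf formally equivalent} when their formal neighborhoods are isomorphic by a map that restricts to the identity of $C$.

Throughout, the normal bundle is a fixed line bundle $N$ of finite order $m$. Its total space is the quotient of $\C_x\times\C_y$ by
\[
L_1(x,y)=(x+1,a_1y)\quad\text{and}\quad L_\tau(x,y)=(x+\tau,a_\tau y),
\]
where $a_1,a_\tau$ generate the group of $m^{\text{th}}$ roots of unity.

\subsection{Some known results}
Arnold \cite{Arnold} described neighborhoods with $C\cdot C=0$ by gluing the two ends of a thickened annulus. He showed that the gluing map can be formally linearized when the normal bundle is not torsion. In the torsion case there are obstructions. One of them is the {\bf Ueda type} \cite{Ueda}, the supremum of the integers $n\ge1$ for which $C$ has local reduced equations $y_i$ with
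\[
y_i=t_{ij}\,y_j+O(y_j^{n+1}),\qquad t_{ij}^m=1 .
\]
It only depends on the formal neighborhood.

Loray, Thom and Touzet \cite[Theorem 3]{LTT} classified the neighborhoods of finite Ueda type up to formal equivalence. They first construct a pencil of formal foliations, by continuing Ueda's cohomological induction past its obstruction. They then classify pairs of foliations by their holonomies, and finally normalize these holonomies in three separate cases. As far as we know, this is the only proof of the full statement in the literature; the later works \cite{LTV,ELO} refer to it.

\subsection{Resonant structure of the neighborhoods}
We work directly with the gluing map. Set $\RR=\C[[y^m]]$, and let $\X$ be the space of formal vector fields
\[
\xi=\alpha(y)\,\partial_x+\beta(y)\,y\partial_y,\qquad \alpha,\beta\in y^m\RR .
\]
They are invariant under $L_1$ and $L_\tau$. Denote by $U_\xi$ the quotient of the formal neighborhood of $\{y=0\}$ in $\C^2$ by the commuting maps $L_1$ and $L_\tau\circ\exp\xi$. In section \ref{sec:proofA} we prove

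\begin{THM}\label{THM:A}
\begin{enumerate}
\item Every neighborhood with normal bundle $N$ is formally equivalent to $U_\xi$ for some $\xi\in\X$.
\item $U_\xi$ and $U_{\tilde\xi}$ are formally equivalent if, and only if, $\tilde\xi=\Phi_*\xi$ for some
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\big(x+h(y),\,ye^{u(y)}\big),\qquad h\in y^m\RR,\quad u\in\RR .
\end{equation}
\item The Ueda type of $U_\xi$ is the vanishing order of $\beta$. In particular it is infinite or a multiple of $m$.
\end{enumerate}
\end{THM}

\subsection{Formal classification}
Let $k=mk'$ with $k'\ge1$. Given $\lambda\in\C$ and $\Lambda=(\lambda_0,\dots,\lambda_{k'-1})\in\C^{k'}$, put
\[
\omega_{k,\lambda}=\frac{dy}{y^{k+1}}+\lambda\frac{dy}{y},\qquad
v_{k,\lambda}=\frac{y^{k+1}}{1+\lambda y^k}\,\partial_y,\qquad
\omega_\Lambda=\sum_{j=0}^{k'-1}\frac{\lambda_j}{y^{mj}}\,\frac{dy}{y},
\]
\[
\varphi=\exp v_{k,\lambda}=y+y^{k+1}+\cdots,\qquad
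g(y)=\int_0^y\big(\varphi^*\omega_\Lambda-\omega_\Lambda\big).
\]
The integrand is holomorphic, and does not change if $\varphi$ is replaced by $a_\tau\varphi$. The model $(U_{\lambda,\Lambda},C)$ of \cite{LTT} is the quotient of the germ $(\C^2,\{y=0\})$ by
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\phi_1(x,y)=(x+1,\ a_1y),\\[2pt]
\phi_\tau(x,y)=(x+\tau+g(y),\ a_\tau\varphi(y)).
\end{array}\right.
\end{equation}
These maps converge, so this is a germ of complex surface: take a thin neighborhood of the annulus $\{0\le\im x\le\im\tau,\ y=0\}$ in $\C^2/\langle\phi_1\rangle$ and glue its ends by $\phi_\tau$. A computation in one variable (section \ref{sec:classif}) leads from Theorem \ref{THM:A} to the classification.

\begin{THM}[Loray--Thom--Touzet]\label{THM:B}
Each $(U_{\lambda,\Lambda},C)$ has normal bundle $N$ and Ueda type $k$, and every neighborhood with normal bundle $N$ and Ueda type $k$ is formally equivalent to one of them. The models $U_{\lambda,\Lambda}$ and $U_{\tilde\lambda,\tilde\Lambda}$ are formally equivalent if, and only if, there is $\mu\in\C$ with
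\[
\mu^{k'}=1,\qquad \tilde\lambda=\lambda,\qquad \tilde\lambda_j=\mu^{-j}\lambda_j\quad(0\le j<k').
\]
\end{THM}

\subsection{About foliations}
The pencil of \cite[Theorem 1]{LTT}, on which the original proof rests, now comes as a consequence (section \ref{sec:fol}). By Theorem \ref{THM:B} it is enough to describe it on the models. If $C$ is a leaf of a regular foliation, let $f$ be the first integral on the universal cover with $f(0,y)=y$; the holonomy $\rho$ is defined by $f\circ\phi_\gamma=\rho(\gamma)\circ f$.

\begin{THM}[Loray--Thom--Touzet]\label{THM:C}
The closed $1$-forms $\omega_0=\omega_{k,\lambda}$ and $\omega_\infty=dx-\omega_\Lambda$ descend to $U_{\lambda,\Lambda}$. The regular formal foliations tangent or transversal to $C$ are exactly the $\F_t:\{\omega_0+t\omega_\infty=0\}$, $t\in\PP^1$. Moreover:
\begin{itemize}
\item For $t\in\C$, the curve is a leaf of $\F_t$, with holonomy
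\[
1\mapsto a_1\exp(tv_t),\qquad \tau\mapsto a_\tau\exp\big((1+t\tau)v_t\big),
\]
where $v_t=(y^{k+1}+\cdots)\partial_y$ is dual to $\omega_{k,\lambda}-t\omega_\Lambda$. The first of these maps has finite order only for $t=0$.
\item If $\Lambda=0$, then $\F_\infty$ is a fibration transversal to $C$. Otherwise $C$ is a leaf of $\F_\infty$, with holonomy
\[
1\mapsto a_1\exp(v_\infty),\qquad \tau\mapsto a_\tau\exp(\tau v_\infty),
\]
where $v_\infty=(cy^{p+1}+\cdots)\partial_y$ is dual to $-\omega_\Lambda$. Here $c\ne0$ and $p=m\max\{j:\lambda_j\neq0\}<k$.
\end{itemize}
\end{THM}

\subsection{Concluding remarks on the method}
The proof uses Laurent expansions, the formal implicit function theorem, and the vanishing of $H^1$ for holomorphic line bundles on $\C^*$. It treats all $m$, $k$ and $\Lambda$ at once. It needs neither abelian groups of formal diffeomorphisms, nor periods, nor the classification of pairs of foliations. We do not revisit this last result, or the analytic theorems of \cite{LTT} that depend on it.

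The tools are classical. The gluing map and the solution of its linearized conjugacy equation by Fourier series come from Arnold \cite{Arnold}; see \cite{GS} for non resonant tori of higher dimension. Proposition \ref{prop:PD} and Lemma \ref{lem:exp} transpose to an annulus familiar facts of Poincar\'e--Dulac theory at a fixed point; see \cite[Chapter I]{IY} for that theory, and for the one variable normal form of Lemma \ref{lem:oneform}.

The closest earlier work is that of Loray, Touzet and Voronin \cite{LTV}. For $m=1$, they write the gluing maps of the models as time-one maps of vector fields \cite[\S1.2]{LTV}. They also give some steps of the normalization of the gluing map in the simplest formal class \cite[\S2]{LTV}, and point out the link with semi-hyperbolic germs of $(\C^2,0)$, but they take the classification itself from \cite{LTT}. Our contribution is to observe that the resonant normal form, together with the rigidity Lemma \ref{lem:rigid}, gives the whole classification.

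\section{Gluing maps and resonant normal forms}

\subsection{Gluing maps}
Let $\A\subset\OO(\C)[[y]]$ be the ring of $L_1$-invariant series. We write its elements as $f=\sum_{n\ge0}f_n$, where the term of degree $n$ lies in
\[
\A_n=\{\,b(x)y^n\ ;\ b\text{ entire},\ a_1^n\,b(x+1)=b(x)\,\}.
\]
The same notation applies to pairs. For $W=(A,B)\in\A^2$, set
\[
[W](x,y)=(x+A,\ ye^{B}).
\]
Thus $[W]$ adds $W$ to $(x,\log y)$. A {\bf gluing map} is a map $F=L_\tau\circ[W]$ with $W_0=0$. A {\bf change of coordinates} is a map $[H]$ with $H_0\in\{0\}\times\C$. Both are formal automorphisms along $\{y=0\}$ that commute with $L_1$, so composition with them preserves $\A$. We fix a real number $\sigma$ with $a_1=e^{2i\pi\sigma}$.

The next lemma is the formal version of Arnold's description (compare \cite[Lemma 2.1]{LTV}).

\begin{lemma}\label{lem:glue}
Every formal neighborhood with normal bundle $N$ is the quotient of the formal neighborhood of $\{y=0\}$ by $L_1$ and a gluing map. Two gluing maps give equivalent quotients if, and only if, they are conjugate by a change of coordinates.
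\end{lemma}

\begin{proof}
Pull the structure sheaf back to the cover $\C/\Z\simeq\C^*$ of $C$. There the line bundles $I^n/I^{n+1}$ have no $H^1$. Hence any section of $\OO/I^n$ lifts to $\OO/I^{n+1}$, and step by step to a formal function. Lift the section $e^{2i\pi x}$ of $\OO/I$ to a function $z$, and the generator $e^{-2i\pi\sigma x}y$ of $N^{-1}=I/I^2\subset\OO/I^2$ to a function $w$.

On the universal cover, take $x:=\frac1{2i\pi}\log z$, with the branch that extends the coordinate of the curve, and $y:=e^{2i\pi\sigma x}w$. These are global formal coordinates, in which the deck transformation attached to $1$ is $L_1$. The one attached to $\tau$ commutes with $L_1$ and induces $L_\tau$ on the normal bundle, so it is a gluing map.

An equivalence between two quotients lifts to a formal automorphism that fixes $\{y=0\}$ pointwise, commutes with $L_1$ and conjugates the gluing maps. It acts on $N$ by a constant because $C$ is compact. It is therefore a change of coordinates. Conversely, a conjugating change of coordinates descends to the quotients.
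\end{proof}

Let $F=L_\tau\circ[W]$ and $\tilde F=L_\tau\circ[\tilde W]$. In the variables $(x,\log y)$ the map $L_\tau$ is a translation, and the relation $[H]\circ F=\tilde F\circ[H]$ reads
\begin{equation}\label{eq:conj}
H\circ F-H=\tilde W\circ[H]-W .
\end{equation}
Both sides vanish at $y=0$, so no multiple of $2i\pi$ appears.

\subsection{Resonant terms}
We call {\bf resonant} the elements of the subring $\RR=\C[[y^m]]$ of $\A$, and also the maps $[W]$ and $L_\tau\circ[W]$ with $W\in\RR^2$. The resonant changes of coordinates are the maps (\ref{eq:Phi}). Put $\delta f=f\circ L_\tau-f$.

\begin{lemma}\label{lem:fourier}
For all $n\ge0$, the kernel of $\delta:\A_n\to\A_n$ is $\RR\cap\A_n$, and
\[
\A_n=(\RR\cap\A_n)\oplus\delta\A_n .
\]
\end{lemma}

\begin{proof}
An element of $\A_n$ is the product of $e^{-2i\pi n\sigma x}y^n$ with a Laurent series in $e^{2i\pi x}$ that converges on $\C^*$. Write it as
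\[
\sum_{\nu\in\Z-n\sigma}c_\nu\,e^{2i\pi\nu x}y^n .
\]
The operator $\delta$ multiplies $c_\nu$ by $d_\nu=a_\tau^ne^{2i\pi\nu\tau}-1$. As $|d_\nu+1|=e^{-2\pi\nu\im\tau}$, we have $d_\nu=0$ exactly when $\nu=0$ and $a_\tau^n=1$. The index $\nu=0$ occurs exactly when $a_1^n=1$. So $\delta$ kills the monomial $y^n$ when $m$ divides $n$, and no other monomial. Finally, $d_\nu$ tends to $-1$ as $\nu\to+\infty$ and to $\infty$ as $\nu\to-\infty$. The non zero $d_\nu$ thus have bounded inverses, and dividing by them preserves convergence on $\C^*$.
\end{proof}

Let $\RR^{(n)}$ be the set of $f\in\A$ whose terms of degree $<n$ are resonant. It is a ring, stable under composition with resonant maps. We have $\RR^{(0)}=\A$ and $\bigcap_n\RR^{(n)}=\RR$. The following rigidity property will control in turn the conjugacies, the Ueda type and the foliations.

\begin{lemma}\label{lem:rigid}
Let $F$ be a resonant gluing map. If $f\in\RR^{(n)}$ and $f\circ F-f\in\RR^{(n+1)}$, then $f\in\RR^{(n+1)}$.
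\end{lemma}

\begin{proof}
The terms of $f$ of degree $<n$ contribute a resonant series to $f\circ F-f$, so we may assume they vanish. The term of degree $n$ of $f\circ F-f$ is then $\delta f_n$, and it is resonant. By Lemma \ref{lem:fourier} it is zero, and $f_n$ is resonant.
\end{proof}

\subsection{Normal forms}

\begin{prop}\label{prop:PD}
Every gluing map is conjugate to a resonant one by a change of coordinates. Every change of coordinates conjugating two resonant gluing maps is resonant.
\end{prop}

\begin{proof}
Given $W$, we solve (\ref{eq:conj}) for $H\in\A^2$ and $\tilde W\in\RR^2$, with $H_0=\tilde W_0=0$. By Taylor's formula, the part of degree $n\ge1$ of the equation is
\[
\delta H_n-\tilde W_n=Q_n,
\]
where $Q_n\in\A_n^2$ depends only on $W$ and on the $H_j,\tilde W_j$ with $j<n$. Lemma \ref{lem:fourier} gives a solution with $\tilde W_n$ resonant. The first claim follows by induction.

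Now assume that (\ref{eq:conj}) holds with $W$ and $\tilde W$ resonant. Since $H_0$ is constant, the components of $H=(h,u)$ lie in $\RR^{(1)}$. Suppose they lie in $\RR^{(n)}$, with $n\ge1$. The components of $\tilde W\circ[H]$ are power series in $y^me^{mu}\in\RR^{(n+1)}$, so those of the right-hand side of (\ref{eq:conj}) lie in $\RR^{(n+1)}$. By Lemma \ref{lem:rigid}, so do $h$ and $u$. Hence $H$ is resonant.
\end{proof}

A vector field $\xi\in\X$ raises the order in $y$, so its time-one map is well defined by $f\circ\exp\xi=\sum_{j\ge0}\xi^jf/j!$.

\begin{lemma}\label{lem:exp}
The map $\xi\mapsto L_\tau\circ\exp\xi$ is a bijection from $\X$ onto the set of resonant gluing maps.
\end{lemma}

\begin{proof}
The derivation $\xi$ sends $(x,\log y)$ to $V=(\alpha,\beta)$, and acts on $\RR$ as $\beta y\partial_y$. Therefore $\exp\xi=[W]$, with
\[
W=V+\sum_{j\ge1}\frac{(\beta y\partial_y)^jV}{(j+1)!}\ \in\ (y^m\RR)^2 .
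\]
Here $W_n-V_n$ depends only on $V_1,\dots,V_{n-1}$. So each $W\in(y^m\RR)^2$ comes from exactly one $V\in(y^m\RR)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}\label{sec:proofA}
Assertion (1) follows from Lemma \ref{lem:glue}, Proposition \ref{prop:PD} and Lemma \ref{lem:exp}.

By the same results, $U_\xi$ and $U_{\tilde\xi}$ are equivalent exactly when some $\Phi$ of the form (\ref{eq:Phi}) conjugates $L_\tau\circ\exp\xi$ to $L_\tau\circ\exp\tilde\xi$. Such a $\Phi$ commutes with $L_\tau$ and preserves $\X$, and it conjugates $L_\tau\circ\exp\xi$ to $L_\tau\circ\exp(\Phi_*\xi)$. Injectivity in Lemma \ref{lem:exp} gives (2).

For (3), let $F=L_\tau\circ\exp\xi$ and let $k$ be the order of $\beta$. We have $y\circ L_1=a_1y$ and $y\circ F=a_\tau y+O(y^{k+1})$, so the local branches of $y$ show that the Ueda type is at least $k$. Suppose that $k$ is finite and that some local equations satisfy $y_i=t_{ij}y_j+O(y_j^{k+2})$. Then the $y_i^m$ agree modulo $I^{m+k+1}$. Lifting to the universal cover and truncating, we get $f\in\A$, of order exactly $m$ and of degree at most $m+k$ in $y$, with
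\[
f\circ F-f=O(y^{m+k+1}).
\]
Lemma \ref{lem:rigid}, applied for $n=0,\dots,m+k$, shows that $f$ is resonant. But then $f\circ F-f=\xi f+\frac12\xi^2f+\cdots$ has the same order as $\xi f=\beta yf'$, namely $m+k$. This is a contradiction.\qed

\section{Formal classification of neighborhoods}\label{sec:classif}

\subsection{A pair of $1$-forms in one variable}
A vector field $\xi\in\X$ with $\beta\ne0$ is determined by the two formal meromorphic $1$-forms
\[
\eta=\frac1\beta\,\frac{dy}{y}\qquad\text{and}\qquad\theta=\frac\alpha\beta\,\frac{dy}{y}.
\]
They are the only forms in the variable $y$ with $\eta(\xi)=1$ and $(dx-\theta)(\xi)=0$. Consequently, for $\Phi=(x+h,\psi)$ as in (\ref{eq:Phi}), with $\psi=ye^u$,
\begin{equation}\label{eq:pair}
\tilde\xi=\Phi_*\xi\quad\Longleftrightarrow\quad
\psi^*\tilde\eta=\eta\ \text{ and }\ \psi^*\tilde\theta=\theta+dh .
\end{equation}
We will use $\psi$ to normalize $\eta$, and $h$ to remove the holomorphic part of $\theta$.

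\begin{lemma}\label{lem:oneform}
Let $\beta$ have order $k$, and let $\lambda$ be the residue of $\eta$. There is $\psi=ye^u$, with $u\in\RR$, such that $\psi^*\omega_{k,\lambda}=\eta$. When $\eta=\omega_{k,\lambda}$, every such $\psi$ has the form $\zeta y\,(1+O(y^k))$ with $\zeta^k=1$.
\end{lemma}

\begin{proof}
Integrating term by term, write $\eta=\lambda\frac{dy}y-\frac1k\,d(E/y^k)$ with $E\in\RR$ and $E(0)\ne0$. The equation $\psi^*\omega_{k,\lambda}=\eta$ becomes
\[
e^{-ku}-k\lambda y^ku=E+cy^k\quad\text{for some }c\in\C .
\]
At $y=0$ this is $e^{-ku}=E(0)$, which has a simple root. The formal implicit function theorem, in the variable $y^m$, gives a solution $u\in\RR$ with $c=0$. When $\eta=\omega_{k,\lambda}$ we take $E=1$, and every solution satisfies $e^{-ku}=1+O(y^k)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:B}}
{\bf The models.} The pair $(\eta,\theta)=(\omega_{k,\lambda},\omega_\Lambda)$ corresponds to
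\[
\xi_{\lambda,\Lambda}=\omega_\Lambda(v_{k,\lambda})\,\partial_x+v_{k,\lambda}
=\frac{1}{1+\lambda y^k}\Big(\sum_{j=0}^{k'-1}\lambda_jy^{k-mj}\,\partial_x+y^{k+1}\partial_y\Big)\ \in\ \X .
\]
Let $\varphi_s$ be the flow of $v_{k,\lambda}$. Then $\exp\xi_{\lambda,\Lambda}=(x+G(y),\varphi(y))$, where $G=\int_0^1\omega_\Lambda(v_{k,\lambda})\circ\varphi_s\,ds$. We have $G(0)=0$ and, by Cartan's formula,
\[
dG=\int_0^1\frac{d}{ds}\big(\varphi_s^*\omega_\Lambda\big)\,ds=\varphi^*\omega_\Lambda-\omega_\Lambda .
\]
So $G=g$ and $\phi_\tau=L_\tau\circ\exp\xi_{\lambda,\Lambda}$. The formal neighborhood of $C$ in $U_{\lambda,\Lambda}$ is therefore $U_{\xi_{\lambda,\Lambda}}$. Its normal bundle is $N$, and its Ueda type is $k$ by Theorem \ref{THM:A}(3).

\smallskip\noindent
{\bf Existence.} By Theorem \ref{THM:A}, a neighborhood of Ueda type $k$ is equivalent to some $U_\xi$ with $\beta$ of order $k$. By (\ref{eq:pair}) and Lemma \ref{lem:oneform} we may assume that $\eta=\omega_{k,\lambda}$. Then $\theta=\alpha\eta$ belongs to $y^{m-k}\RR\,\frac{dy}y$. Its principal part is thus some $\omega_\Lambda$, and $\omega_\Lambda=\theta+dh$ with $h\in y^m\RR$. By (\ref{eq:pair}), the map $(x+h,y)$ sends $\xi$ to $\xi_{\lambda,\Lambda}$.

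\smallskip\noindent
{\bf Uniqueness.} By Theorem \ref{THM:A}(2) and (\ref{eq:pair}), two models are equivalent exactly when there are $\psi=ye^u$, $u\in\RR$, and $h\in y^m\RR$ with
\[
\psi^*\omega_{k,\tilde\lambda}=\omega_{k,\lambda}\quad\text{and}\quad
\psi^*\omega_{\tilde\Lambda}=\omega_\Lambda+dh .
\]
Taking residues in the first equation gives $\tilde\lambda=\lambda$. Lemma \ref{lem:oneform} then gives $\psi=\zeta y(1+O(y^k))$ with $\zeta^k=1$. Hence
\[
\psi^*\Big(\frac1{y^{mj}}\frac{dy}y\Big)=\frac{\zeta^{-mj}}{y^{mj}}\big(1+O(y^k)\big)\frac{dy}y ,
\]
and the error term has no pole since $mj<k$. Comparing principal parts in the second equation, we find $\tilde\lambda_j=\mu^{-j}\lambda_j$, where $\mu=\zeta^{-m}$ satisfies $\mu^{k'}=1$. Conversely, each $k'$-th root of unity is $\zeta^{-m}$ for some $k$-th root of unity $\zeta$, and then $\psi=\zeta y$, $h=0$ solve both equations.\qed

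\begin{remark}
Theorem \ref{THM:A} also covers infinite Ueda type. There $\beta=0$, and the maps (\ref{eq:Phi}) act by composition on $\alpha$. So $\xi$ reduces to $0$ or to $y^n\partial_x$, for a unique positive multiple $n$ of $m$.
\end{remark}

\section{Pencil of formal foliations}\label{sec:fol}

\subsection{Foliations are resonant}
On the universal cover of $U_\xi$, a regular formal foliation tangent to $C$ has a unique equation of the form $\frac{dy}y-s\,dx=0$. One transversal to $C$ has a unique equation of the form $dx-s\frac{dy}y=0$, with $s=O(y)$. In both cases $s\in\OO(\C)[[y]]$, and invariance under $L_1$ means that $s\in\A$.

\begin{lemma}\label{lem:slope}
The series $s$ is resonant.
\end{lemma}

\begin{proof}
Write $F=L_\tau\circ\exp\xi=L_\tau\circ[(A,B)]$, and set $\dot A=yA'$ and $\dot B=yB'$; both lie in $y^m\RR$. Then $F^*dx=dx+\dot A\frac{dy}y$ and $F^*\frac{dy}y=(1+\dot B)\frac{dy}y$. Invariance of the foliation under $F$ reads, in the tangent and transversal cases respectively,
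\[
s\circ F-s=s\cdot\big(\dot B-\dot A\cdot(s\circ F)\big)
\qquad\text{and}\qquad
s\circ F-s=\dot A-\dot B\cdot(s\circ F).
\]
If $s\in\RR^{(n)}$, the right-hand side lies in $\RR^{(n+1)}$, and so does $s$ by Lemma \ref{lem:rigid}. We conclude by induction from $n=0$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:C}}
The forms $\omega_0$ and $\omega_\infty$ are invariant under (\ref{eq:model}), since $\varphi^*\omega_{k,\lambda}=\omega_{k,\lambda}$ and $dg=\varphi^*\omega_\Lambda-\omega_\Lambda$. Over the field $\C((y^m))$ they span the same plane as $dx$ and $\frac{dy}y$. By Lemma \ref{lem:slope}, a regular foliation tangent or transversal to $C$ is thus defined by $\omega_\infty$, or by $\omega_0+t\omega_\infty$ with $t\in\C((y^m))$. In the latter case, invariance under $\phi_\tau$ gives $t\circ\varphi=t$. If $t$ had a lowest non constant term $by^j$, we would get $t\circ\varphi-t=jb\,y^{j+k}+\cdots\neq0$. So $t$ is constant.

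Conversely, let $(r,t)\in\C^2\setminus\{0\}$, and consider
\[
\omega=r\omega_0+t\omega_\infty=t\,dx+(r\omega_{k,\lambda}-t\omega_\Lambda).
\]
The form in parentheses vanishes only when $r=0$ and $\Lambda=0$, and we then get the transversal fibration $dx=0$. Otherwise it has a pole, and its dual vector field $v=\chi(y)\partial_y$ vanishes at $0$. The foliation is given by $dy+t\chi(y)dx=0$, so it is regular and has $C$ as a leaf.

The function $f(x,y)=\exp(txv)(y)$ satisfies $f(0,y)=y$ and $df=\chi(f)\,\omega$, so it is the normalized first integral. Since $\omega(\partial_x)=t$ and $\omega(\xi_{\lambda,\Lambda})=r$, it projects $\partial_x$ to $tv$ and $\xi_{\lambda,\Lambda}$ to $rv$. Also $f(x,ay)=af(x,y)$ whenever $a^m=1$. As $\phi_1=L_1$ and $\phi_\tau=L_\tau\circ\exp\xi_{\lambda,\Lambda}$, it follows that
\[
f\circ\phi_1=a_1\exp(tv)\circ f\qquad\text{and}\qquad
f\circ\phi_\tau=a_\tau\exp\big((r+t\tau)v\big)\circ f .
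\]
The choices $r=1$ and $(r,t)=(0,1)$ give the stated holonomies. Finally, the $m^{\text{th}}$ iterate of $a_1\exp(tv_t)$ is $y+mt\,y^{k+1}+\cdots$, which has infinite order when $t\ne0$.\qed

\begin{remark}
Two details differ from the formulation in \cite{LTT}. Finite order of the holonomy along $1$ singles out $\F_0$ among the $\F_t$ with $t\in\C$, but $\F_\infty$ shares this property when $p=0$ and $c\in2i\pi\Q$. Also, with the conventions above, $v_\infty$ is the opposite of the vector field $v_\Lambda$ used there. Neither point affects Theorem \ref{THM:B}.
\end{remark}

\end{document}
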